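\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\fe}{\mathfrak e}
\newcommand{\hn}{\widehat\nu}
\DeclareMathOperator{\Var}{Var}

\title{The exact order of convergence of random Motzkin paths near the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bryc, Kuznetsov and Weso{\l}owski proved that the two ends of a random Motzkin path with $q$-number weights converge to independent Markov chains when the length $L$ grows and everything else is fixed. We determine the order of the total variation error in their theorem. The upper and lower bounds match, uniformly in $q$, in both boundary parameters and in the lengths of the observed segments. They give a necessary and sufficient condition for convergence when these quantities vary with $L$ in an arbitrary way. For fixed nonzero boundary parameters and segments of fixed length, the condition is $(1-q)L^{4/5}\to\infty$. We also find the leading term of the error and a Gaussian profile at the threshold. The proofs use hitting times of the limit chain and uniform estimates for the Al-Salam--Chihara polynomials.
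\end{abstract}
\maketitle

\section{Introduction and main results}

This paper is about how accurately two independent Markov chains describe the two ends of a long random Motzkin path. A Motzkin path of length $L$ is a sequence $\gamma=(\gamma_0,\dots,\gamma_L)$ of non-negative integers with $|\gamma_k-\gamma_{k-1}|\le1$. Let $H(\gamma)$ count the indices with $\gamma_k=\gamma_{k-1}$. For $q,\rho_0,\rho_1\in[0,1)$ and $\sigma\in(0,1]$, Bryc, Kuznetsov and Weso{\l}owski \cite{BKW} consider the law
\begin{equation}\label{law}
\P_L(\gamma)=\frac1{\mathfrak C_L}\rho_0^{\gamma_0}\rho_1^{\gamma_L}(2\sigma)^{H(\gamma)}\prod_{k=0}^L\frac{1-q^{\gamma_k+1}}{1-q}.
\end{equation}
For $\sigma=1$ these weights come from the study of the open asymmetric simple exclusion process (ASEP) in \cite{BLD}.

To describe their limit, put
\[
\eps=1-q,\qquad w_n=1-q^{n+1},\qquad p=\frac1{2(1+\sigma)},\qquad p_0=1-2p,
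\]
and define $s_{-1}=0$ and $s_0,s_1,\dots$ by
\begin{equation}\label{gen}
\mathcal C(z)=\sum_{n\ge0}s_nz^n=\prod_{k\ge0}\frac{1+2\sigma zq^{k+1}+z^2q^{2k+2}}{(1-zq^k)^2}.
\end{equation}
Let $X$ and $Y$ be independent Markov chains with transition matrix $Q$ and initial laws $\mu_0$ and $\mu_1$, where
\begin{equation}\label{chain}
Q(n,n\pm1)=p\,w_n\frac{s_{n\pm1}}{s_n},\qquad Q(n,n)=p_0w_n,\qquad \mu_j(n)=\frac{\rho_j^ns_n}{\mathcal C(\rho_j)}.
\end{equation}
For $K_0,K_1\ge0$ with $K:=K_0+K_1\le L$, let $d$ be the total variation distance between the laws of
\[
(\gamma_0,\dots,\gamma_{K_0};\,\gamma_L,\dots,\gamma_{L-K_1})\qquad\text{and}\qquad(X_0,\dots,X_{K_0};\,Y_0,\dots,Y_{K_1}).
\]
The main theorem of \cite{BKW}, their Theorem 1.1, says that $d\to0$ as $L\to\infty$ with $q,\rho_0,\rho_1,K_0,K_1$ fixed. The case $q=0$ is due to Bryc and Wang \cite{BW}. The theorem gives no rate. Consequently the limits related to the KPZ equation in \cite[Theorems 1.2 and 1.3]{BKW} are iterated: $L\to\infty$ first, and the parameters are rescaled afterwards.

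The closest quantitative results that we know of concern the occupation variables of the open ASEP. Nestoridi and Schmid \cite{NS} approximate them in total variation by product measures. Yang \cite{Y} bounds the distance to the half-line limit on growing windows at the boundary. Schmid and Yang \cite{SY} compare them with conditioned random walks away from the boundary, with constants that depend on $q$ and on the boundary rates. For conditioned sums of independent variables, sharp errors of the form $K/L$ go back to Diaconis and Freedman \cite{DF}.

Throughout, $\sigma$ is fixed. Unless stated otherwise, the positive constants $c,C$ and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ \emph{depend only on $\sigma$}. Define
\begin{equation}\label{scales}
\eta=\eta(L)=\frac1L+\frac1{\eps^2L^2},\qquad
\Delta^2=K^2\min\{1,\eps+\eps^2K\}+\sum_{j=0}^1\frac{\rho_j}{(1-\rho_j)^3}\Big(\frac1{1-\rho_j}+\frac1\eps\Big).
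\end{equation}
Our main result gives the order of $d$ over the whole parameter range of \cite[Theorem 1.1]{BKW}.

\begin{theorem}\label{T1}
There is $L_0=L_0(\sigma)$ such that for all $L\ge L_0$, all $q,\rho_0,\rho_1\in[0,1)$ and all $K_0+K_1\le L$,
\[
d\asymp\begin{cases}
\min\Big\{1,\ \dfrac{\eta\,\Delta^2}{1+\Delta}\Big\},&(1-q)L\ge1,\\[3mm]
\min\Big\{1,\ \dfrac{K^2}L+\dfrac{\rho_0+\rho_1}{1-q}\Big\},&(1-q)L\le1.
\end{cases}
\]
In particular, if $q,\rho_0,\rho_1,K_0,K_1$ depend on $L\to\infty$ in any way, then $d\to0$ if and only if the right-hand side tends to $0$.
\end{theorem}

Some lower bound on $L$ is needed. For $\sigma=1/4$, $L=1$, $K=0$ and $q=\rho_1=0$, both $\gamma_0$ and $X_0$ equal $1$ with probability $2\rho_0+O(\rho_0^2)$, and $d=O(\rho_0^2)$. We do not consider $\rho_1\ge1$, which for $q=0$ is treated in \cite{BW}.

The next two theorems identify constants. Let
\begin{equation}\label{phi}
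\phi(n)=\sum_{k=0}^{n-1}\frac1{p\,s_ks_{k+1}}\sum_{i=0}^k\frac{s_i^2}{w_i},\qquad
U=\phi(X_{K_0})+\phi(Y_{K_1})-\E\big[\phi(X_{K_0})+\phi(Y_{K_1})\big].
\end{equation}
Here $\phi(n)$ is the mean time the chain \eqref{chain} takes to reach $n$ from $0$. We will see that $\E U^2\asymp\Delta^2$.

\begin{theorem}\label{T2}
There is $c_*=c_*(\sigma)>0$ such that, whenever $\eta(1+\Delta)\le c_*$,
\[
d=\tfrac12\,\bar\eta\;\E|U|\;\big(1+O(\eta(1+\Delta))\big),\qquad\text{where}\quad
\bar\eta=1-\frac{(1-q)\,\mathfrak C_{L+1}}{2(1+\sigma)\,\mathfrak C_L}\asymp\eta .
\]
\end{theorem}

\begin{theorem}\label{T3}
Let the parameters vary so that $\eps L\to\infty$, $\eps^2L\to0$ and
\[
2\pi^2(1+\sigma)(\eps L)^{-2}\sqrt{\E U^2}\to a\in[0,\infty).
\]
Then $d\to2\Phi(a/2)-1$, where $\Phi$ is the standard normal distribution function.
\end{theorem}

\begin{corollary}\label{Cor}
Let $L\ge L_0$, and allow constants to depend on the quantities that are held fixed.
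\begin{enumerate}
\item[(i)] For fixed $q,\rho_0,\rho_1$ we have $d\asymp K/L$ for $1\le K\le L$. If $K_0,K_1$ are also fixed, then $Ld\to\frac34\E|U|$.
\item[(ii)] Fix $K_0,K_1$ and $(\rho_0,\rho_1)\ne(0,0)$, and let $q$ depend on $L$. Then $d\to0$ if and only if $(1-q)^{5/4}L\to\infty$. If $(1-q)^{5/4}L\to\tau\in(0,\infty)$, then $d\to2\Phi(a/2)-1$ with
\[
a=\frac{2\pi^2(1+\sigma)}{\tau^2}\Big(\sum_{j=0}^1\frac{2(1+\sigma)\rho_j(1+2\sigma\rho_j+\rho_j^2)}{(1-\rho_j)^3(1+\rho_j)}\Big)^{1/2}.
\]
\item[(iii)] Let $\rho_0=\rho_1=0$ and $q=1-L^{-\kappa}$ with $\kappa>0$. Then $d\to0$ if and only if $K=o(L^\beta)$, where
$\beta=\max\big\{\frac12,\min\{1,\frac{4-2\kappa}3,2-\frac{3\kappa}2\}\big\}$.
\item[(iv)] Let $\rho_j=e^{-\mathsf c_j/\sqrt N}$ with fixed $\mathsf c_j>0$, let $K=O(N)$, and let $q$ be fixed or equal to $e^{-2/\sqrt N}$. Then $d\asymp\min\{1,N/L\}$.
\end{enumerate}
\end{corollary}

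By (iv), the scaling limits of \cite[Theorems 1.2 and 1.3]{BKW} hold for the Motzkin path itself, jointly and independently at its two ends, as soon as $L/N\to\infty$.

Section \ref{S2} expands $d$ to first order for a general birth-and-death chain. Section \ref{S3} contains the estimates for the Al-Salam--Chihara polynomials. The results above are proved in Section \ref{S4}. Two elementary facts about $q$-series are left to Section \ref{S5}.

\section{A general estimate for random Motzkin paths at the boundary}\label{S2}

In this section $Q$ is any irreducible transition matrix on $\mathbb Z_{\ge0}$ with steps in $\{-1,0,1\}$, and $m$ is its reversible measure with $m_0=1$. Define polynomials by $f_0=1$ and $\sum_{n'}Q(n,n')f_{n'}(\la)=\la f_n(\la)$. Then $f_n(1)=1$ and $f_n$ has $n$ zeros in $(-1,1)$. By the Karlin--McGregor formula \cite{KM}, their orthogonality measure $\nu$ is a probability measure on $[-1,1]$ with
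\begin{equation}\label{KM}
Q^\ell(x,y)=m_y\int\la^\ell f_x(\la)f_y(\la)\,\nu(d\la).
\end{equation}
Given probability measures $\mu_0,\mu_1$, consider the law
\begin{equation}\label{genlaw}
\P_L(\gamma)=\frac1{\fZ_L}\,\mu_0(\gamma_0)\prod_{k=1}^LQ(\gamma_{k-1},\gamma_k)\,\frac{\mu_1(\gamma_L)}{m_{\gamma_L}},
\end{equation}
assuming $\fZ_L>0$. Define $X$, $Y$ and $d$ as before.

\begin{assumption}\label{A}
On the support of $\nu$ we have $|f_n|\le1$ for all $n$, and
\[
\sum_n\mu_j(n)f_n(\la)=g_j(\la):=\prod_{k\ge0}\frac1{1+b_{j,k}(1-\la)},\qquad j=0,1,
\]
for some summable sequences $b_{j,k}\ge0$.
\end{assumption}

Thus $g_j(\la)=\E\la^{G_j}$, where $G_j$ is a sum of independent geometric variables on $\mathbb Z_{\ge0}$ with means $b_{j,k}$. Put
\[
t_j=\E G_j=\sum_kb_{j,k},\quad V_j=\Var G_j=\sum_kb_{j,k}(1+b_{j,k}),\quad t=t_0+t_1,\quad g=g_0g_1.
\]
By \eqref{KM}, $\fZ_L=\int\la^Lg\,d\nu$. We will use the signed measure $\hn$ of total mass one and the number $\bar\eta$ given by
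\[
\hn(d\la)=\fZ_L^{-1}\la^Lg(\la)\,\nu(d\la),\qquad\bar\eta=\int(1-\la)\,d\hn=1-\fZ_{L+1}/\fZ_L .
\]

\subsection{Integral representation and random-time representation}
Let $Z$ be the chain started at $0$, independent of $G_0$. The representation (ii) below is a form of the integral representation in \cite[Section 2]{BKW}.

\begin{lemma}\label{rep}
{\rm(i)} $X$ has the law of $(Z_{G_0+k})_{k\ge0}$, and likewise for $Y$ with $G_1$.

{\rm(ii)} $d=\E(1-R)_+$, where $R=R(X_{K_0},Y_{K_1})$ and
\[
R(x,y)=\frac1{\fZ_L}\int\la^{L-K}f_xf_y\,d\nu=\int M\,d\hn,\qquad M(\la)=\frac{f_x(\la)f_y(\la)}{\la^Kg(\la)}.
\]
\end{lemma}
\begin{proof}
By orthogonality and bounded convergence, $\mu_0(n)=m_n\int f_ng_0\,d\nu=\E\,Q^{G_0}(0,n)$. This is (i). For (ii), sum \eqref{genlaw} over the middle of the path and reverse the last $K_1$ steps. The density of the first law in the definition of $d$ with respect to the second is then $Q^{L-K}(x,y)/(m_y\fZ_L)$, evaluated at $(X_{K_0},Y_{K_1})$. Now use \eqref{KM}.
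\end{proof}

Let $\la_{n,1},\dots,\la_{n,n}$ be the zeros of $f_n$, and put
\[
e_{n,i}=\frac{\la_{n,i}}{1-\la_{n,i}},\qquad\phi(n)=f_n'(1)=n+\sum_ie_{n,i},\qquad v(n)=\sum_ie_{n,i}+\sum_ie_{n,i}^2 .
\]
These are the mean and variance of the time $Z$ takes to reach $n$. The spectral description of that time is classical, see \cite{F}. Differentiating the recurrence gives $Q\phi=\phi+1$. By reversibility, for any function $h$,
\begin{equation}\label{flux}
m_nQ(n,n+1)\big(h(n+1)-h(n)\big)=\sum_{i\le n}m_i\,(Qh-h)(i).
\end{equation}
Hence $\delta_n:=\phi(n+1)-\phi(n)\ge1$. In particular $\phi(n)\ge n$, so both sums in $v(n)$ are non-negative.

Let $\Gamma=Q\phi^2-(Q\phi)^2$ be the one-step variance of $\phi$, and let $N_k=\phi(Z_k)-k$, which is a martingale. At $(x,y)=(X_{K_0},Y_{K_1})$ define
\[
U=\phi(x)+\phi(y)-K-t,\qquad S=v(x)+v(y)+V_0+V_1,\qquad\fe=\sup_{i,j,k}\{|e_{x,i}|,|e_{y,i}|,b_{j,k}\}.
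\]
Note that $\fe\le\sqrt S$. By Lemma \ref{rep}(i), $U=U_0+U_1$ with independent centered summands, where
\begin{equation}\label{Udec}
U_0=N_{K_0+G_0}+(G_0-t_0)
\end{equation}
and $U_1$ is analogous. We assume $\E U^2<\infty$.

\begin{lemma}\label{exp}
For $0\le\xi\le1/(4+4\fe)$ we have, with an absolute constant,
\begin{equation}\label{logM}
\log M(e^{-\xi})=-\xi U-\tfrac12\xi^2S+O\big(\xi^3S(1+\fe)\big).
\end{equation}
Moreover $Qv=v+\Gamma$, $\E S=\E U^2$ and $\E|U|\le2\E U^2$. The probability that $(X_{K_0},Y_{K_1})$ differs from an independent copy is at most $2\E U^2$.
\end{lemma}
\begin{proof}
Taylor's formula gives
\begin{align*}
\log f_n(e^{-\xi})&=-n\xi+\sum_i\log\big(1-(e^\xi-1)e_{n,i}\big)=-\xi\phi(n)-\tfrac12\xi^2v(n)+O\big(\xi^3v(n)(1+\max_i|e_{n,i}|)\big),\\
\log g_j(e^{-\xi})&=-\xi t_j+\tfrac12\xi^2V_j+O\big(\xi^3V_j(1+\sup_kb_{j,k})\big).
\end{align*}
This proves \eqref{logM}. Comparing the coefficients of $\xi^2$ in $Qf=e^{-\xi}f$ gives $Qv=v+\Gamma$. Therefore $\E v(Z_k)=\sum_{i<k}\E\Gamma(Z_i)=\E N_k^2$. The two terms in \eqref{Udec} are uncorrelated, so $\E S=\E U^2$.

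Finally, let $U_j'$ be an independent copy of $U_j$. Since $\delta_n\ge1$, the difference $|U_j-U_j'|$ is either $0$ or at least $1$. So $\P(U_j\ne U_j')$ and $\E|U_j|$ are both at most $\E|U_j-U_j'|\le2\E U_j^2$.
\end{proof}

\subsection{First-order expansion}

\begin{proposition}\label{P}
Let $A\ge1$ and $0<\eta\le1/(32A)$. Suppose that
\begin{equation}\label{tails}
\int\big(\eta^2+(1-\la)^2\big)\,d|\hn|\le A\eta^2,\qquad
\frac1{\fZ_L}\int_{1-\la>r}|\la|^{L-K}\,d\nu\le\frac{A\eta^2}{r^2}\quad\text{for }r\ge A\eta .
\end{equation}
Then $\big|d-\frac12|\bar\eta|\,\E|U|\big|\le C(A)\,\eta^2\,\E U^2$.
\end{proposition}
\begin{proof}
Constants here depend only on $A$. Put $W=S+U^2+|U|$ and $\varpi(x,y)=\P((X_{K_0},Y_{K_1})\ne(x,y))$. We claim that, pointwise,
\begin{equation}\label{pointwise}
\big|(1-R)_+-(\bar\eta U)_+\big|\le C\eta^2(W+\varpi).
\end{equation}
This suffices, because $\E U=0$ and $\E(W+\varpi)\le6\E U^2$ by Lemma \ref{exp}.

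Note that $|\bar\eta|\le A\eta$. Let $r=1/(16\sqrt{1+W})$. If $r<A\eta$, then $\eta^2W\ge c$. As $R\ge0$, the left-hand side of \eqref{pointwise} is at most $1+A\eta\sqrt W\le C\eta^2W$.

Now let $r\ge A\eta$, and write
\[
R-1+\bar\eta U=\int\big(M-1+(1-\la)U\big)\,d\hn .
\]
For $1-\la\le r$, formula \eqref{logM} applies and bounds the integrand by $C(1-\la)^2W$. This range contributes at most $C\eta^2W$.

On the support of $\nu$ we have $\la^Kg=\E[f_{X_{K_0}}f_{Y_{K_1}}]$. Since $|f_n|\le1$, it follows that $|f_xf_y-\la^Kg|\le2\varpi$. By \eqref{tails}, the range $1-\la>r$ therefore contributes at most
\[
2\varpi\frac{A\eta^2}{r^2}+|U|\frac{A\eta^2}r\le C\eta^2\big(\varpi(1+W)+|U|\sqrt{1+W}\big)\le C\eta^2(\varpi+W).\qedhere
\]
\end{proof}

\section{Properties of the Al-Salam--Chihara polynomials}\label{S3}

From now on $Q$ and $\mu_j$ are given by \eqref{chain}. Write
\[
\sigma=\cos\alpha\ \text{ with }\alpha\in[0,\pi/2),\qquad\la=\la(\theta)=\frac{\sigma+\cos\theta}{1+\sigma}\ \text{ with }\theta\in[0,\pi].
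\]
Let $s_n(\theta)$ be the Al-Salam--Chihara polynomial in $\cos\theta$ with parameters $-qe^{\pm i\alpha}$, divided by $(q;q)_n$. We use three standard facts, see \cite[Section 15.1]{I} or \cite[Section 3]{BKW}. The generating function and the recurrence are
\begin{gather}
\sum_{n\ge0}s_n(\theta)z^n=\prod_{k\ge0}\frac{1+2\sigma zq^{k+1}+z^2q^{2k+2}}{(1-zq^ke^{i\theta})(1-zq^ke^{-i\theta})},\label{gen2}\\
\la s_n(\theta)=w_n\big(ps_{n+1}(\theta)+p_0s_n(\theta)+ps_{n-1}(\theta)\big).\label{rec}
\end{gather}
The orthogonality measure has a density in $\theta$ proportional to
\begin{equation}\label{weight}
\frac{\sin^2\theta\ \Theta(2\theta)}{\Theta(\theta+\pi+\alpha)\,\Theta(\theta+\pi-\alpha)},\qquad\Theta(\omega)=\prod_{k\ge1}|1-q^ke^{i\omega}|^2.
\end{equation}

It follows that $s_n=s_n(0)$, $f_n=s_n(\theta)/s_n$ and $m_n=\eps s_n^2/w_n$. By \eqref{flux}, the functions $\phi$ of \eqref{phi} and of Section \ref{S2} coincide. Multiplying out \eqref{genlaw} gives \eqref{law}, with $\mathfrak C_L=\mathcal C(\rho_0)\mathcal C(\rho_1)(2(1+\sigma)/\eps)^L\fZ_L$. So the two definitions of $\bar\eta$ also coincide.

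By \eqref{gen2}, $s_n(\theta)$ is a trigonometric polynomial with non-negative coefficients. Hence $|f_n|\le1$, which is a case of \cite[Proposition 3.1]{BKW}. Taking $z=\rho_j$ in \eqref{gen2}, we see that Assumption \ref{A} holds with
\[
b_{j,k}=\frac{2(1+\sigma)\rho_jq^k}{(1-\rho_jq^k)^2}.
\]
Since $1+b_{j,k}\asymp(1-\rho_jq^k)^{-2}$, Lemma \ref{sums} gives
\begin{equation}\label{tV}
t_j\asymp\frac{\rho_j}{1-\rho_j}\Big(\frac1{1-\rho_j}+\frac1\eps\Big),\qquad V_j\asymp\frac{t_j}{(1-\rho_j)^2}.
\end{equation}
Put
\[
\psi(x)=x\min\{1,\eps+\eps^2x\},\qquad\Psi(x)=x\psi(x).
\]
Then $\psi(x)/x$ is non-decreasing, $\psi(x)/x^2$ is non-increasing, and $\Delta^2\asymp\Psi(K)+V_0+V_1$.

\subsection{Behavior at the end of the interval of orthogonality}

\begin{lemma}\label{incr}
With $T=1+\phi(n)$, we have
\[
\delta_n\asymp1+\min\{\eps T,\sqrt T\},\qquad\Gamma(n)\asymp w_n\delta_n^2\asymp\psi(T).
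\]
Also $\delta_n\asymp h_n$, where $h_0=1$ and $h_{n+1}=\min\{h_n+1,\,q^{-1/2}h_n\}$.
\end{lemma}
\begin{proof}
At $\theta=0$, \eqref{rec} reads $s_{n+1}-2s_n+s_{n-1}=r_ns_n$, where $r_n=q^{n+1}/(pw_n)$ is non-increasing. So $s_n$ increases, and $y_n=s_{n+1}/(s_{n+1}-s_n)$ satisfies
\[
y_{-1}=1,\qquad y_n=1+\frac{y_{n-1}}{1+r_ny_{n-1}}.
\]
By induction, $y_{n-1}\le y_n\le y_{n-1}+1$. The inequality $y_{n+1}\ge y_n$ is equivalent to $r_{n+1}y_n(y_n-1)\le1$, so $y_n\le1+q^{-(n+2)/2}$.

We show by induction that $h_n/4\le y_n\le5h_n$. For the upper bound, $y_0\le2$, and the inductive step is clear if $h_n=h_{n-1}+1$. Otherwise $h_n=q^{-n/2}$ and $q>1/4$, so $y_n\le1+4h_n$. For the lower bound, if $n\le1/\eps$ then $h_n\le3$ and there is nothing to prove. If $n>1/\eps$ then $r_n\le8q^{n+1}$, so $r_nh_{n-1}^2\le8$ and
\[
y_n\ge1+\tfrac14h_{n-1}-\tfrac1{16}r_nh_{n-1}^2\ge\tfrac14h_n .
\]

By \eqref{rec}, $ps_{i+1}\le s_i/w_i\le s_{i+1}$. Thus \eqref{phi} gives
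\[
\delta_n\asymp\sum_{i\le n}\frac{s_is_{i+1}}{s_ns_{n+1}}=\sum_{i\le n}\prod_{k=i}^{n-1}\Big(1-\frac1{y_k}\Big)\Big(1-\frac1{y_{k+1}}\Big).
\]
The sum is at most $y_n$ because $y_k\le y_n$. It is at least $1$. If $y_n>4$, then $n\ge y_n-2$, and every term with $i\ge n-y_n/4$ is at least $1/3$, because $y_k\ge3y_n/4$ there. So $\delta_n\asymp y_n\asymp h_n$.

Next, $h_{n+1}-h_n\asymp\min\{1,\eps h_n\}$, so $h_n\asymp(h_{n+1}-h_n)(1/\eps+h_{n+1}+h_n)$. Summing, we get $\phi(n)\asymp(h_n-1)(1/\eps+h_n+1)$. Solving for $h_n$ gives the formula for $\delta_n$.

We have $T\ge n+1$ always, and $T\asymp n+1$ for $n\le1/\eps$. So $w_n\asymp\min\{1,\eps T\}$, whence $w_n\delta_n^2\asymp\psi(T)$. Finally, a step from $n$ is upward with probability at least $p$, horizontal with probability $p_0w_n$, and downward with probability at most $pw_n$. Since $\delta_{n-1}\lesssim\delta_n$, this gives $\Gamma(n)\asymp w_n\delta_n^2$.
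\end{proof}

\subsection{The orthogonality measure}
Let $\theta_0=\pi-\alpha$, so that $\la(\theta_0)=0$. By \eqref{weight} and Lemma \ref{theta}, there is a constant $c_q$ such that, uniformly in $q$ and $\theta$,
\begin{equation}\label{dens}
\frac{d\nu}{d\theta}\asymp c_q\frac{\sin^2\theta}{\eps+\sin\theta}\Big(\eps+\cos\frac{\theta-\alpha}2\Big)\Big(\eps+\Big|\cos\frac{\theta+\alpha}2\Big|\Big)e^{I(\theta)/\eps},
\end{equation}
where $I(\theta)=2\pi\theta-\theta^2-2\pi(\theta-\theta_0)_+$. Put $\chi(\theta)=\theta^2/(\eps+\theta)$. This function increases, and $\chi(\theta)/\theta^2$ decreases. We have
\begin{equation}\label{dens2}
\frac{d\nu}{d\theta}\lesssim c_q\chi(\theta)e^{2\pi\theta/\eps}\ \text{ on }[0,\pi],\qquad
\frac{d\nu}{d\theta}\asymp c_q\chi(\theta)e^{(2\pi\theta-\theta^2)/\eps}\ \text{ on }[0,1].
\end{equation}
Moreover, $1-\la\asymp\theta^2$ and $|\la|\le e^{-c\theta^2}$ on $[0,\pi]$. Since $g\ge e^{-t(1-\la)}$, we also have $e^{-C(L+t)\theta^2}\le\la^Lg\le1$ on $[0,1]$.

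\begin{lemma}\label{spec}
There are constants $L_1,C_1$ such that the following hold for $L\ge L_1$.
\begin{enumerate}
\item[(a)] $|\hn|\{\la<0\}\le Ce^{-cL}$.
\item[(b)] $\hn\big\{c\min\{1,\eta(L+t)\}\le1-\la\le1\big\}\ge1/2$.
\item[(c)] If $\eta\le1$, $t\le L$ and $r\ge C_1\eta$, then $\fZ_L^{-1}\int_{1-\la>r}|\la|^{L/2}\,d\nu\le Ce^{-cLr}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $\alpha=0$ then $\la\ge0$, so let $\alpha>0$. For $0\le x\le\alpha$ we compare the points $\theta_0+x$ and $\theta_0-\kappa x$, with a constant $\kappa>1$. We have
\[
I(\theta_0+x)=I(\theta_0)-2(\pi-\alpha)x-x^2,\qquad I(\theta_0-\kappa x)=I(\theta_0)-2\alpha\kappa x-\kappa^2x^2 .
\]
As $\alpha<\pi/2$, we can fix $\kappa$ so that $\kappa\alpha<\theta_0$ and $I(\theta_0+x)\le I(\theta_0-\kappa x)$ for all such $x$. The factors between $c_q$ and the exponential in \eqref{dens} have product $\lesssim\eps+x$ at the first point and $\gtrsim\eps+x$ at the second. The function $g$ is larger at the second point. Finally,
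\[
|\la(\theta_0+x)|\le\la(\theta_0-x)\le(1-c)\,\la(\theta_0-\kappa x).
\]
The first inequality holds because $\la(\theta_0+x)+\la(\theta_0-x)=2p_0(1-\cos x)$. The second holds because $|\la'|\asymp1$ on $[\theta_0-\kappa\alpha,\theta_0]$. Hence $\int_{\la<0}|\la|^Lg\,d\nu\le Ce^{-cL}\int_{\la>0}\la^Lg\,d\nu$, and (a) follows.

(b) Let $L'=L+t$ and $\theta'=c_1\min\{1,\sqrt{\eta(L')}\}$. Each $\theta\le\theta'$ satisfies $\theta\le2c_1/\sqrt{L'}$ or $\theta\le2c_1/(\eps L')$. So for small $c_1$ we have $\la^Lg\ge e^{-1-\theta/\eps}$ on $[0,\theta']$. On this interval the density of $\hn$ therefore lies, up to a common factor, between $c\chi(\theta)e^{4\theta/\eps}$ and $C\chi(\theta)e^{2\pi\theta/\eps}$. For $x\le1/4$ we get
\[
\hn\{\theta\le x\theta'\}\le Cx\,\hn\{\theta'/2\le\theta\le\theta'\}.
\]
Take $x$ to be a small constant and use (a).

(c) Let $\theta_*=\sqrt\eta$, so that $L\theta_*^2\ge1$ and $1/\eps\le L\theta_*$. By (a), and by integrating over $[\theta_*/2,\theta_*]$,
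\[
\fZ_L\gtrsim c_q\theta_*\chi(\theta_*)e^{-CL\eta}.
\]
If $x$ exceeds a large constant, then \eqref{dens2} gives
\[
\int_{\theta\ge x\theta_*}|\la|^{L/2}d\nu\lesssim c_q\theta_*\chi(\theta_*)\int_x^\infty y^2e^{L\eta(2\pi y-cy^2)}dy\lesssim c_q\theta_*\chi(\theta_*)e^{-c'L\eta x^2}.
\]
Take $x^2\asymp r/\eta$ and divide.
\end{proof}

\section{Motzkin paths with $q$-number weights}\label{S4}

\subsection{Moments of $U$ and proof of Theorem \ref{T2}}

\begin{lemma}\label{mom}
We have $\E U^2\asymp\Delta^2$, $\E|U|\asymp\Delta^2/(1+\Delta)$ and $\Psi(K+t)\lesssim\Delta^2$.
\end{lemma}
\begin{proof}
Let $T_k=1+\phi(Z_k)$. Its increments have conditional mean $1$ and size $O(\sqrt{T_k})$, by Lemma \ref{incr}. So $\E T_{k+1}^i\le\E T_k^i+C_i\E T_k^{i-1}$, and by induction on $i$,
\begin{equation}\label{Tmom}
\E T_k^i\le C_i(k+1)^i,\qquad\E\psi(T_k)^i\le C_i\psi(k+1)^i.
\end{equation}
Since $\E T_k=k+1$, the event $\{T_k\ge(k+1)/2\}$ carries at least half of this mean. As $\psi(x)/x$ is non-decreasing, $\E\psi(T_k)\ge\psi((k+1)/2)$. Therefore
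\[
\E N_k^2=\sum_{i<k}\E\Gamma(Z_i)\asymp\Psi(k).
\]
The conditional fourth moment of $N_{i+1}-N_i$ at $Z_i=n$ is $O(w_n\delta_n^4)=O(\psi(T_i)+\psi(T_i)^2)$. The Burkholder--Rosenthal inequality \cite[Theorem 21.1]{B} and \eqref{Tmom} give
\[
\E N_k^4\lesssim\E\Big(\sum_{i<k}\Gamma(Z_i)\Big)^2+\sum_{i<k}\E(N_{i+1}-N_i)^4\lesssim\Psi(k)^2+\Psi(k).
\]

We now take $k=K_j+G_j$. By \eqref{tV}, either $t_j\lesssim(1-\rho_j)^{-2}$ or $\eps t_j\lesssim(1-\rho_j)^{-1}$. In both cases $\psi(t_j)\lesssim(1-\rho_j)^{-2}$, so $\Psi(t_j)\lesssim V_j$. Since $\Psi(x+y)\asymp\Psi(x)+\Psi(y)$, this proves the last assertion.

The $i$-th cumulant of a geometric variable with mean $b$ is at most $C_i(b+b^i)$ in absolute value. Hence $\E G_j^i\le C_i(t_j+t_j^i)$. For $i=1,2$ it follows that $\E\Psi(G_j)^i\lesssim\Psi(t_j)^i\lesssim V_j^i$ if $t_j\ge1$, and $\E\Psi(G_j)^i\le\E G_j^{2i}\lesssim V_j$ if $t_j\le1$. Also $\E(G_j-t_j)^4\lesssim V_j^2+V_j$. By \eqref{Udec},
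\[
\E U^2\asymp\Psi(K)+V_0+V_1\asymp\Delta^2,\qquad\E U^4\lesssim\Delta^4+\Delta^2 .
\]
H\"older's inequality gives $\E|U|\ge(\E U^2)^{3/2}(\E U^4)^{-1/2}\gtrsim\Delta^2/(1+\Delta)$. The reverse bound follows from $\E|U|\le\min\{\sqrt{\E U^2},2\E U^2\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Directly from the definitions,
\begin{equation}\label{etaPsi}
\eta^2\Psi(L)\ge\max\{1,1/(\eps^2L)\}.
\end{equation}
So for small $c_*$, Lemma \ref{mom} forces $K+t\le L/2$. Also $L\ge1/\eta\ge L_1$. Since $1/L\le\eta$, Lemma \ref{spec}(a),(c) imply \eqref{tails} with a constant $A=A(\sigma)$. In particular $\bar\eta\lesssim\eta$. Parts (a) and (b) of that lemma give $\bar\eta\ge c\eta-Ce^{-cL}\gtrsim\eta$. Proposition \ref{P} now yields
\[
d=\tfrac12\bar\eta\,\E|U|+O(\eta^2\Delta^2),
\]
and the first term is of order $\eta\Delta^2/(1+\Delta)$ by Lemma \ref{mom}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
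By symmetry we assume $\rho_0\ge\rho_1$. The distance $d$ is non-decreasing in $K_0$ and $K_1$. The next lemma deals with boundary weights that are too large for the expansion above.

\begin{lemma}\label{low}
Let $\Lambda=V_0/(1+\sqrt{V_0})$ and $x_0=\min\{1,\Lambda,\eta\Lambda\}$. If $L$ exceeds a constant, then $d\gtrsim x_0^2$.
\end{lemma}
\begin{proof}
Write $\rho=\rho_0$ and let $\log z=1/(8\sqrt{1+t_0})$. Since $1+t_0\ge1+b_{0,0}\ge(1-\rho)^{-2}$, we have $1-z^2\rho\ge(1-\rho)/2$. By \eqref{gen} and Lemma \ref{sums}, the second derivative of $y\mapsto\log\mathcal C(\rho e^y)$ is $O(t_0)$ on $[0,2\log z]$. So $F=z^{X_0}/\E z^{X_0}$ satisfies $\E F^2\le C$, and
\begin{equation}\label{CS}
\E[(1-R)F]\le\big(\E(1-R)_+^2\;\E F^2\big)^{1/2}\lesssim\sqrt d .
\end{equation}

Let $g^*$ and $b_k^*$ denote $g_0$ and $b_{0,k}$ with $\rho$ replaced by $z\rho$. Tilting $\mu_0$ by $F$ makes exactly this replacement, so
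\[
\E[(1-R)F]=\int(1-g^*/g_0)\,d\hn .
\]
The integrand is non-negative and increases with $1-\la$. By Lemma \ref{sums} and \eqref{tV},
\[
\sum_k(b_k^*-b_{0,k})\asymp\log z\sum_k\frac{\rho q^k}{(1-\rho q^k)^3}\asymp\frac{t_0}{(1-\rho)\sqrt{1+t_0}}\asymp\Lambda .
\]
The last step uses $1-\rho+\sqrt{t_0}\asymp\sqrt{1+t_0}$. Thus the integrand is $O(\min\{1,\Lambda\})$ everywhere. For $1-\la\le(1-\rho)^2$ the numbers $b_k^*(1-\la)$ are bounded, so there the integrand is $\gtrsim\min\{1,(1-\la)\Lambda\}$.

By \eqref{tV}, $\eta(t)\gtrsim(1-\rho)^2$, so $\min\{1,\eta(L+t)\}\gtrsim\min\{\eta,(1-\rho)^2\}$. Also $(1-\rho)^2\Lambda\gtrsim\min\{1,\Lambda\}$. This is trivial for $\rho\le1/2$, and otherwise follows from $V_0\gtrsim(1-\rho)^{-4}$. Hence the integrand is $\gtrsim x_0$ on the set in Lemma \ref{spec}(b). Using part (a) of that lemma for $\la<0$, we get
\[
\E[(1-R)F]\ge cx_0-Ce^{-cL}\min\{1,\Lambda\}\gtrsim x_0,
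\]
because $x_0\ge\min\{1,\Lambda\}/L$. Combine this with \eqref{CS}.
\end{proof}

\subsubsection*{The case $\eps L\ge C_0$}
Put $x(K)=\eta\Delta^2/(1+\Delta)$, and note that $\eta(1+\Delta)\le2\eta+x(K)$. By Theorem \ref{T2} and Lemma \ref{mom}, there is a constant $x_*\in(0,1)$ such that $d\asymp x(K)$ whenever $x(K)\le x_*$ and $\eta\le x_*/2$. Choose $C_0\ge1$ so that $\eps L\ge C_0$ implies $\eta\le x_*/2$ and the hypothesis of Lemma \ref{low}.

It remains to show that $d\gtrsim1$ when $x(K)>x_*$. If $x(0)>x_*$, this follows from Lemma \ref{low}, since $x(0)\asymp\eta\Lambda$. Otherwise let $K'<K$ be the largest integer with $x(K')\le x_*$. From $\Psi(K'+1)\le8\Psi(K')+1$ we get $x(K'+1)\le8x(K')+\eta$, so $x(K')\ge x_*/16$. Shortening the two segments to total length $K'$ shows that $d\gtrsim1$.

\subsubsection*{The case $\eps L\le C_0$}
Now $\eta\gtrsim1$. We take $L\ge L_0$, with $L_0$ large in terms of $C_0$, and show that
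\begin{equation}\label{goal}
d\asymp\min\{1,K^2/L+t\}.
\end{equation}
This finishes the proof. Indeed, \eqref{tV} gives $\min\{1,t\}\asymp\min\{1,V_0+V_1\}\asymp\min\{1,(\rho_0+\rho_1)/\eps\}$. For $1\le\eps L\le C_0$ we also have $\eta\asymp1$ and $\Psi(K)\asymp K^2/L$, so there the two expressions in Theorem \ref{T1} are comparable.

\emph{Step 1: $d\gtrsim\min\{1,t\}$.} For $t\ge1$ this is Lemma \ref{low}. For $t\le1$ we have
\[
\P_L(\gamma_0=0)-\mu_0(0)=\mu_0(0)\int(1/g_0-1)\,d\hn .
\]
Here $\mu_0(0)\ge\P(G_0=0)\ge e^{-t_0}$ and $(1-\la)t_0\le1/g_0-1\le Ct_0$. By Lemma \ref{spec}(a),(b), the difference is $\gtrsim t_0\ge t/2$.

\emph{Step 2: removing the boundary weights.} Let $d^0$ be the value of $d$ for $\rho_0=\rho_1=0$, and let $u(\ell)=Q^\ell(0,0)=\int\la^\ell d\nu$. Since $1-g\le2t$, Lemma \ref{spec}(a) gives $\fZ_L\le(1+Ct)u(L)$. Hence
\[
\P(X_0=Y_0=0)\ge1-t,\qquad\P_L(\gamma_0=\gamma_L=0)=\mu_0(0)\mu_1(0)\,u(L)/\fZ_L\ge1-Ct .
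\]
Conditioned on these events, the two laws become those with $\rho_0=\rho_1=0$. So $|d-d^0|\le Ct$. By Step 1, \eqref{goal} will follow from $d^0\asymp\min\{1,K^2/L\}$.

\emph{Step 3: return probabilities.} We claim that
\begin{equation}\label{ratio}
u(\ell+1)/u(\ell)\asymp\eps L\quad\text{and}\quad u(\ell+1)/u(\ell)\le1-c\qquad\text{for }L-4\le\ell<L .
\end{equation}
The second bound follows from Lemma \ref{spec}(a),(b) with $\rho_0=\rho_1=0$.

For the first, $u(\ell)$ is the sum, over paths from $0$ to $0$, of $\prod_{k<\ell}w_{\gamma_k}$ times the probability of the path for the walk with step probabilities $p,p_0,p$. Here $w_n\asymp\eps(n+1)$ for $n\le2L$. Bounding all factors from above, and keeping only a highest path for the lower bound, we get $u(\ell)^{1/\ell}\asymp\eps\ell$ for $1\le\ell\le2L$. By Lemma \ref{spec}(a), $u_+(\ell):=\int_{\la>0}\la^\ell d\nu=u(\ell)(1+O(e^{-c\ell}))$. As $u_+$ is log-convex,
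\[
u_+(\ell)^{1/\ell}\le u_+(\ell+1)/u_+(\ell)\le\big(u_+(2\ell)/u_+(\ell)\big)^{1/\ell}.
\]
This proves \eqref{ratio}.

\emph{Step 4: the first step that is not upward.} For $\rho_0=\rho_1=0$, let $P_\ell(k)$ be the $\P_\ell$-probability that the first $k$ steps are upward. Let $P_\infty(k)$ be the same probability for $Z$. If the first other step is horizontal, delete it. If it is downward, delete it together with the preceding step. With $w_{-1}=0$, this gives for $k\le L/2$ and $L-2\le\ell\le L$
\begin{equation}\label{first}
1-P_\ell(k)=\sum_{i<k}\Big[p_0w_i\frac{u(\ell-1)}{u(\ell)}P_{\ell-1}(i)+p^2w_{i-1}w_i\frac{u(\ell-2)}{u(\ell)}P_{\ell-2}(i-1)\Big].
\end{equation}
The same identity holds for $P_\infty$ with the ratios replaced by $1$. Let
\[
\Sigma=\sum_{i<k}(p_0w_i+p^2w_{i-1}w_i)\asymp\eps k^2 .
\]
Then $1-P_\infty(k)\le\Sigma\lesssim k^2/L$, and \eqref{ratio} gives $1-P_\ell(k)\le Ck^2/L$. Applying these bounds at both ends shows that $d^0\lesssim K^2/L$.

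For the lower bound, by \eqref{ratio} both ratios in \eqref{first} are at least $\varrho:=\max\{1+c,\,c/(\eps L)\}$. Inserting the bounds just obtained for $P_{L-1}$ and $P_{L-2}$, we find
\[
P_\infty(k)-P_L(k)\ge\big((1-Ck^2/L)\varrho-1\big)\Sigma\gtrsim\varrho\,\Sigma\gtrsim k^2/L ,
\]
provided $k^2\le c_2L$ for a small constant $c_2$. Take $k=\min\{\max(K_0,K_1),\lfloor\sqrt{c_2L}\rfloor\}$ and use the longer of the two segments. This gives $d^0\gtrsim\min\{1,K^2/L\}$ and completes the proof. \qed

\subsection{Proofs of Theorem \ref{T3} and Corollary \ref{Cor}}
Put $D^2=\E U^2$ and $T=1+K+t$, and let $\mathcal N$ be a standard normal variable.

\begin{lemma}\label{clt}
If $D\to\infty$ and $\eps^2T\to0$, then $\fe/D\to0$ and $S/D^2\to1$ in probability, and $U/D\Rightarrow\mathcal N$.
\end{lemma}
\begin{proof}
By Lemma \ref{mom}, $\Psi(T)\lesssim D^2$. So $\psi(T)^2\lesssim D^2(\eps+\eps^2T)$, and $\psi_*:=1+\psi(T)=o(D)$. By \eqref{Tmom} and the moment bounds for $G_0$, the $i$-th moments of $K_0+G_0$ and of $\phi(X_{K_0})$ are at most $C_iT^i$. Everything we say about $X$ applies to $Y$.

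If $\rho_j\le1/2$, the $b_{j,k}$ are bounded. Otherwise $b_{j,k}\lesssim(1-\rho_j)^{-2}\lesssim\eps^2t_j^2\lesssim\psi_*$ by \eqref{tV}. The zeros of $f_n$ are the eigenvalues of $Q$ restricted to $\{0,\dots,n-1\}$. This matrix is similar to a non-negative matrix with row sums at most $w_{n-1}$, so $|e_{n,i}|\le q^{-n}$. At $n=X_{K_0}$, Lemma \ref{incr} gives $h_n=O_\P(1+\eps T)=o_\P(1/\eps)$. With probability tending to one we thus have $q^{-n}=h_n^2$, which is $O_\P(\psi_*)$. Hence $\fe/D\to0$.

By \eqref{flux} and $Qv=v+\Gamma$,
\begin{equation}\label{vlip}
0\le v(n+1)-v(n)\le\delta_n\max_{i\le n}\Gamma(i)\lesssim\delta_n\,\psi(1+\phi(n)).
\end{equation}
For an independent copy $X'$, the Cauchy--Schwarz inequality then gives $\E|v(X_{K_0})-v(X'_{K_0})|\lesssim\psi_*D=o(D^2)$. As $\E S=D^2$, we get $S/D^2\to1$.

Use \eqref{Udec} to write $U$ as a sum of martingale differences. List first the centered geometric summands of $G_0$ and $G_1$, then the terms $(N_{i+1}-N_i)\mathbf 1_{\{i<K_0+G_0\}}$, and then their analogues for $Y$. Each list can be made finite by merging a negligible tail into one term. By the bounds above and in the proof of Lemma \ref{mom}, the fourth moments have sum $O(\psi_*^2D^2)=o(D^4)$.

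By \eqref{vlip}, the increments of the martingale $v(Z_k)-\sum_{i<k}\Gamma(Z_i)$ have conditional variance $O(\psi(T_i)^3)$. Its variance at time $K_0+G_0$ is therefore $O(T\psi(T)^3)=o(D^4)$. So the conditional variances of our differences have sum $S+o_\P(D^2)=D^2(1+o_\P(1))$. The martingale central limit theorem \cite[Corollary 3.1]{HH} gives $U/D\Rightarrow\mathcal N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Here $\eta\sim(\eps L)^{-2}$, and the case $a=0$ follows from Theorem \ref{T1}. Let $a>0$, so that $D\asymp1/\eta\to\infty$. By Lemma \ref{mom} and \eqref{etaPsi}, $\Psi(K+t)\lesssim\eps^2L\,\Psi(L)$. Hence $T=o(L)$, and Lemma \ref{clt} applies.

Fix a large constant $A$. By Lemma \ref{spec}(c), the range $1-\la>A\eta$ contributes $O(e^{-cL\eta})=o(1)$ to both $|\hn|$ and $R$. On the remaining range $x=\eps L\theta$ is bounded. By \eqref{dens2}, its density under $\hn$ is, up to normalization and bounded factors,
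\[
\chi\Big(\frac x{\eps L}\Big)\exp\Big\{\frac1{\eps^2L}\Big(2\pi x-\frac{x^2}{2(1+\sigma)}+o(1)\Big)\Big\}.
\]
Thus $x$ concentrates at $2\pi(1+\sigma)$. Since $\xi=-\log\la\sim\theta^2/(2+2\sigma)$, the variable $\xi D$ concentrates at $a$.

By \eqref{logM} and Lemma \ref{clt}, $M=\exp(-\xi U-\xi^2D^2/2+o_\P(1))$ uniformly on this range. So $R\Rightarrow e^{-a\mathcal N-a^2/2}$, and
\[
d=\E(1-R)_+\to\E\big(1-e^{-a\mathcal N-a^2/2}\big)_+=2\Phi(a/2)-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
All orders and thresholds follow by substitution in Theorem \ref{T1}. We have $\Delta\asymp K$ in (i), $\Delta\asymp\eps^{-1/2}$ in (ii), $\Delta^2=\Psi(K)$ in (iii), and $\Delta\asymp N$ in (iv).

For fixed parameters, the density \eqref{weight} is asymptotic to a multiple of $\theta^2$ at $0$. Laplace's method gives $L\bar\eta\to3/2$, and Theorem \ref{T2} gives the limit in (i).

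For the limit in (ii) we need the asymptotics of $D^2$. The fixed numbers $K_j$ contribute $O(1)$, so it is enough to consider $\Var\phi(X_0)$ with $\rho=\rho_0>0$. By Lemma \ref{clt}, $\phi(X_0)$ is asymptotically normal after standardization. So is $X_0$, by \eqref{gen} and Lyapunov's theorem. As $\phi$ is increasing, both standardized variables can be written as their quantile functions evaluated at one uniform variable. Both quantile functions converge in $L^2$ to the normal one, so the correlation tends to $1$.

Their covariance is $\rho\,\partial_\rho t_0$, and $\Var X_0=(\rho\,\partial_\rho)^2\log\mathcal C(\rho)$. Passing to the limit in Riemann sums,
\[
\eps\rho\,\partial_\rho t_0\to\frac{2(1+\sigma)\rho}{(1-\rho)^2},\qquad
\eps\Var X_0\to\frac{2(1+\sigma)\rho(1+\rho)}{(1-\rho)(1+2\sigma\rho+\rho^2)}.
\]
Now $\Var\phi(X_0)\sim(\rho\,\partial_\rho t_0)^2/\Var X_0$, and Theorem \ref{T3} gives the stated value of $a$.
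\end{proof}

\section{Auxiliary results on special functions}\label{S5}

\begin{lemma}\label{sums}
For $j\in\{2,3,4\}$ and $\rho,q\in[0,1)$,
\[
\sum_{k\ge0}\frac{\rho q^k}{(1-\rho q^k)^j}\asymp\frac\rho{(1-\rho)^{j-1}}\Big(\frac1{1-\rho}+\frac1\eps\Big).
\]
\end{lemma}
\begin{proof}
The sum equals $\sum_{i\ge1}\binom{i+j-2}{j-1}\rho^i/(1-q^i)$. Here the binomial coefficient is $\asymp i^{j-1}$, and $1/(1-q^i)\asymp1+1/(\eps i)$.
\end{proof}

Estimates of the next kind are derived in \cite[Section 5]{BKW} from modular transformations of theta functions. A Fourier series is enough for the form we need.

\begin{lemma}\label{theta}
Uniformly in $q\in[0,1)$ and $\omega\in[0,2\pi]$,
\[
\Theta(\omega)\asymp\frac1{\eps+\sin(\omega/2)}\exp\Big\{\frac{\pi^2}{6\eps}-\frac{(\pi-\omega)^2}{2\eps}\Big\}.
\]
\end{lemma}
\begin{proof}
The case $q=0$ is trivial, so let $q=e^{-\beta}$. The function $r(x)=(e^x-1)^{-1}-x^{-1}+e^{-x}/2$ satisfies $|r(x)|\lesssim\min\{x,1/x\}$. Hence $\sum_n|r(n\beta)|/n\lesssim1$, and
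\begin{align*}
\log\Theta(\omega)&=-2\sum_{n\ge1}\frac{\cos n\omega}{n(e^{n\beta}-1)}
=-\frac2\beta\sum_{n\ge1}\frac{\cos n\omega}{n^2}+\sum_{n\ge1}\frac{q^n\cos n\omega}n+O(1)\\
&=\frac{\pi^2}{6\beta}-\frac{(\pi-\omega)^2}{2\beta}-\log|1-qe^{i\omega}|+O(1).
\end{align*}
Finally, $0\le1/\eps-1/\beta\le1$ and $|1-qe^{i\omega}|\asymp\eps+\sin(\omega/2)$.
\end{proof}

\end{document}
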